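\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remrk}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Brand}{\mathcal{B}_{\mathrm{rand}}}
\newcommand{\Rfb}{R_{\mathrm{fb}}}

\begin{document}

\title{A Short Proof of the Finite Rate Feedback Formula for CDMA Signature Optimization and MIMO Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
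In CDMA signature optimization and in MIMO beamforming with finite rate feedback, the receiver searches a codebook of unit vectors for the one that minimizes or maximizes a random quadratic form. Dai, Liu and Rider determined the best achievable average performance when the dimensions and the number of feedback bits grow in proportion. Their proof goes through a large deviation principle.

We give a short elementary proof of the full theorem. For every Hermitian matrix of finite size, one determinantal expression bounds all codebooks from above and, up to a small error, random codebooks from below. The upper bound follows from the volume of an ellipsoid and Jensen's inequality. The lower bound follows from the same volume computation and the intermediate value theorem. No large deviation theory, truncation or discretization is used, and low and high feedback rates are handled together. Almost sure optimality of random codebooks comes out of the same argument.
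\end{abstract}

\section{Introduction}

A receiver that knows the interference in a code-division multiple access (CDMA) system can tell a user which signature to employ. A receiver that knows a multi-input multi-output (MIMO) channel can likewise tell the transmitter how to steer its beam. When the feedback link carries only $\Rfb$ bits, the choice is confined to a codebook of $2^{\Rfb}$ unit vectors in $\mathbb{C}^n$, fixed in advance. In both systems the quality of a vector $\bv$ is a quadratic form $\bv^\dagger\bA\bv$ in a random matrix, and one wants to know how well the best codebook performs on average.

Santipach and Honig \cite{SH05} studied this question for large systems by means of random codebooks. Dai, Liu and Rider \cite{DLR} established the exact limit for both systems; see also \cite{SH09} for the MIMO formula. The hard step is a lower bound on the exponentially small probability that a random unit vector performs well. In \cite{DLR} this is obtained by truncating exponential variables, running a G\"artner--Ellis argument, and removing the truncation. Closely related estimates govern rank-one spherical integrals \cite{GM05,MNP07}. The shortest treatment of those known to us is that of Guionnet and Husson \cite{GH22}. It applies a large deviation principle for Dirichlet laws to matrices with finitely many distinct eigenvalues, solves a variational problem with two regimes, and reaches general spectra by approximation.%
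\footnote{There are also results in finite dimension. The density of $\bv^\dagger\bA\bv$ is proportional to the volume of a slice of a simplex. Barvinok and Rudelson \cite{BR} estimate such volumes by tilting at the analytic center, with a lower bound that relies on the Pr\'ekopa--Leindler and Gr\"unbaum inequalities. Raghavan and Veeravalli \cite{RV13} study the same distribution by intersecting an ellipsoid with the sphere.}

The proof given here starts from the observation that a change of measure need not make the desired event likely. Because the codebook is exponentially large, a probability of order $n^{-3}$ is enough. That much comes from continuity alone: along a suitable closed curve on the sphere, a quadratic form must pass through its mean value. We may therefore change measure at the exact optimizer for the given finite matrix, however close it lies to the spectrum, and no concentration estimate is needed.

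Several ingredients are borrowed. The plan of matching random codebooks against a bound for all codebooks is that of \cite{SH05,DLR}. Our change of measure is the exponential tilt of \cite{GM05,DLR}, written on the sphere, where it is known as the angular central Gaussian distribution \cite{Tyler,Kent}. What we have not found in earlier work on the problem is the closed curve argument (Lemma \ref{lem:curve}) and the pair of finite-dimensional bounds in Theorems \ref{thm:random} and \ref{thm:all}.

Section \ref{sec:model} fixes the model, and Section \ref{sec:prelim} collects the classical facts that we use. Section \ref{sec:main} states the theorem of Dai, Liu and Rider as Theorem \ref{thm:main}, proves the two bounds, and passes to the limit. Appendix \ref{app:phi} contains the required one-variable calculus. Appendix \ref{app:explicit} recovers the closed form of the limit and is not needed for Theorem \ref{thm:main}.

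\begin{remrk}
The Gaussian model enters only through unitary invariance and Proposition \ref{prop:rmt}. The proof thus also covers the matrix $(\bI+\frac1n\bH\bH^\dagger)^{-1}$ associated with an MMSE receiver, with its own limiting spectral distribution in place of the Mar\v{c}enko--Pastur law.
\end{remrk}

\section{System Model}\label{sec:model}

\subsection{CDMA Signature Optimization}

Let the columns of $\bS$ be the signatures of the interfering users, each of length $n$. A user with unit signature $\bv$ sees interference power $\bv^\dagger\bS\bS^\dagger\bv$ at the output of a matched filter. The receiver reports the codeword for which this is smallest.

\subsection{MIMO Beamforming Vector Selection}

Let $\bH\in\mathbb{C}^{n\times m}$ describe a channel with $n$ transmit and $m$ receive antennas. A unit beamforming vector $\bv$ delivers signal power $\bv^\dagger\bH\bH^\dagger\bv$. The receiver reports the codeword for which this is largest.

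\subsection{Unified Formulation}

As in \cite{DLR}, $\bH$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, and $\frac1n\bH\bH^\dagger$ also serves as the model for $\bS\bS^\dagger$. A codebook $\cB$ is a set of $K=2^{\Rfb}$ unit vectors in $\mathbb{C}^n$. The quantities of interest are
\[
c_{\min,n}\triangleq\inf_{\cB}\E_{\bH}\Big[\min_{\bv\in\cB}\tfrac1n\bv^\dagger\bH\bH^\dagger\bv\Big],
\qquad
c_{\max,n}\triangleq\sup_{\cB}\E_{\bH}\Big[\max_{\bv\in\cB}\tfrac1n\bv^\dagger\bH\bH^\dagger\bv\Big].
\]
We regard $m$ and $\Rfb$ as functions of $n$ and take limits in the regime
\begin{equation}\label{eq:regime}
n\to\infty,\qquad \frac mn\to\frac1\beta\in(0,\infty),\qquad \frac{\Rfb}{n}\to r\in(0,\infty).
\end{equation}
Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic Random Matrix Theory}

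Write $\mu_{\bA}$ for the empirical eigenvalue distribution of a Hermitian matrix $\bA$, and put $\bW=\frac1m\bH\bH^\dagger$. With $\lambda^\pm=(1\pm\sqrt\beta)^2$, the Mar\v{c}enko--Pastur law is
\[
\mu=\Big(1-\frac1\beta\Big)^{+}\delta_0+
\frac{\sqrt{(\lambda-\lambda^-)(\lambda^+-\lambda)}}{2\pi\beta\lambda}\,
\mathbf{1}_{[\lambda^-,\lambda^+]}(\lambda)\,d\lambda .
\]
Its mean is $\bar\lambda=1$. The largest point of its support is $\lambda^+$. The smallest is $\lambda_t^-$, which equals $\lambda^-$ for $\beta<1$ and $0$ for $\beta\ge1$. The following textbook facts, also used in \cite{DLR}, are the only results quoted in the proof of Theorem \ref{thm:main}. For almost sure statements, take the matrices $\bH$ to be corners of one infinite array.

\begin{prop}\label{prop:rmt}
In the regime \eqref{eq:regime}:
\begin{enumerate}
\item Almost surely, $\mu_{\bW}\to\mu$ weakly, $\lambda_{\min}(\bW)\to\lambda_t^-$ and $\lambda_{\max}(\bW)\to\lambda^+$.
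\item $\sup_n\E\|\bW\|^2<\infty$.
\end{enumerate}
\end{prop}

For part 1 see \cite[Chs.~3 and 5]{BS}. Part 2 follows from the bound $\Pr(\|\mathbf{X}\|>\sqrt n+\sqrt m+t)\le e^{-t^2/2}$ for a real $n\times m$ standard Gaussian matrix $\mathbf{X}$ and $t>0$ \cite[Thm.~II.13]{DS}, applied to the real and imaginary parts of $\sqrt2\,\bH$.

\subsection{Isotropic Distribution}

A random vector is \emph{isotropic} if its law is the uniform probability measure $\sigma$ on the unit sphere of $\mathbb{C}^n$. If $\bU$ is a Haar distributed unitary matrix and $\bv$ is a fixed unit vector, then $\bU\bv$ and $\bU^\dagger\bv$ are isotropic. The next formula is classical \cite{Tyler,Kent}.

\begin{lemma}\label{lem:ellipsoid}
Let $\bM$ be positive definite and $\bu$ isotropic. Then $\bw=\bM^{1/2}\bu/\|\bM^{1/2}\bu\|$ has density
\[
\bv\mapsto\frac{(\bv^\dagger\bM^{-1}\bv)^{-n}}{\det\bM}
\]
with respect to $\sigma$. In particular, $\E[(\bu^\dagger\bM^{-1}\bu)^{-n}]=\det\bM$.
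\end{lemma}

\begin{IEEEproof}
Normalize volume on $\mathbb{C}^n=\mathbb{R}^{2n}$ so that the unit ball has volume one, and realize $\bu$ as the direction of a uniform point of that ball. Then $\bw$ is the direction of a uniform point of the ellipsoid $\{\mathbf{z}:\mathbf{z}^\dagger\bM^{-1}\mathbf{z}\le1\}$, which has volume $\det\bM$. The radius of the ellipsoid in direction $\bv$ is $\rho(\bv)=(\bv^\dagger\bM^{-1}\bv)^{-1/2}$. By polar coordinates, its part lying over a set $C$ of directions has volume $\int_C\rho^{2n}\,d\sigma$.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

For $x\in(\lambda_t^-,\lambda^+)$, the rate function of \cite{DLR} is
\begin{equation}\label{eq:psi}
\psi_x^*(0)\triangleq\sup\Big\{\int\log\big(1-\alpha(\lambda-x)\big)\,d\mu(\lambda):\
-\frac1{x-\lambda_t^-}\le\alpha\le\frac1{\lambda^+-x}\Big\}.
\end{equation}

\begin{thm}[Dai, Liu and Rider]\label{thm:main}
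For all $\beta,r\in(0,\infty)$, the equation $\psi_x^*(0)=r\log2$ has exactly one solution $x_r^-$ in $(\lambda_t^-,\bar\lambda)$ and exactly one solution $x_r^+$ in $(\bar\lambda,\lambda^+)$. In the regime \eqref{eq:regime},
\[
c_{\min,n}\to x_r^-/\beta\qquad\text{and}\qquad c_{\max,n}\to x_r^+/\beta .
\]
\end{thm}

It is convenient to work with a direct formula for these solutions. Let $\nu$ be a compactly supported probability measure on $\mathbb{R}$, let $b$ be the largest point of its support, and let $0<q<1$. Define
\begin{equation}\label{eq:phi}
G_\nu(s)\triangleq\exp\int\log(s-\lambda)\,d\nu(\lambda)\quad(s\ge b),
\qquad
\Phi(\nu,q)\triangleq\inf_{s\ge b}\,\big[s-q\,G_\nu(s)\big],
\end{equation}
where $e^{-\infty}=0$. For an $n\times n$ Hermitian matrix, $G_{\mu_{\bA}}(s)=\det(s\bI-\bA)^{1/n}$. The substitution $s=x+1/\alpha$ in \eqref{eq:psi} will show that
\begin{equation}\label{eq:roots}
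x_r^+=\Phi(\mu,2^{-r}),\qquad x_r^-=-\Phi(\check\mu,2^{-r}),
\end{equation}
where $\check\mu$ is the image of $\mu$ under $\lambda\mapsto-\lambda$. Evaluating \eqref{eq:roots} gives back the explicit formulas of \cite{DLR}.

\begin{cor}\label{cor:explicit}
Let $h(y)=(y-1-\log y)/\beta$, with $h(0)=\infty$, and let $y^\pm=\max(1\pm\sqrt\beta,0)$. If $r\log2<h(y^\pm)$, then $x_r^\pm$ is the solution of $x=e^{x-1}2^{-\beta r}$ between $1$ and $y^\pm$. Otherwise
\[
x_r^\pm=\lambda^\pm\mp\sqrt\beta\,(1\pm\sqrt\beta)^{1-1/\beta}\,e^{\pm1/\sqrt\beta}\,2^{-r}.
\]
\end{cor}

Theorem \ref{thm:main} is deduced from two bounds that hold for an arbitrary deterministic $n\times n$ Hermitian matrix $\bA$. Only maxima need to be considered, since $\bA$ may be replaced by $-\bA$. The first bound concerns the codebook $\Brand$ of $K$ independent isotropic vectors.

\begin{thm}\label{thm:random}
Let $n\ge2$, $K>n^4$ and $q=(n^4/K)^{1/n}$. With probability at least $1-e^{-n/18}$,
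\begin{equation}\label{eq:lower}
\max_{\bv\in\Brand}\bv^\dagger\bA\bv\ \ge\ \Phi(\mu_{\bA},q)-\frac{2\|\bA\|}{(1-q)(n-1)} .
\end{equation}
\end{thm}

The second shows that no codebook does appreciably better when the eigenvectors are random.

\begin{thm}\label{thm:all}
Let $\bU$ be a Haar distributed unitary matrix. Every codebook $\cB$ of size $K\ge2$ satisfies
\begin{equation}\label{eq:upper}
\E_{\bU}\Big[\max_{\bv\in\cB}\bv^\dagger\bU\bA\bU^\dagger\bv\Big]\ \le\ \Phi(\mu_{\bA},K^{-1/n}).
\end{equation}
\end{thm}

For $\bA=\pm\bW$ the right sides of \eqref{eq:lower} and \eqref{eq:upper} have the same limit, which gives Theorem \ref{thm:main}. Since the failure probability in Theorem \ref{thm:random} is summable, we also obtain the optimality of random codebooks proved in \cite{DLR}, in the following form.

\begin{thm}\label{thm:as}
In the regime \eqref{eq:regime}, almost surely and in mean with respect to the codebooks,
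\[
\E_{\bH}\Big[\min_{\bv\in\Brand}\tfrac1n\bv^\dagger\bH\bH^\dagger\bv\Big]\to\frac{x_r^-}{\beta},
\qquad
\E_{\bH}\Big[\max_{\bv\in\Brand}\tfrac1n\bv^\dagger\bH\bH^\dagger\bv\Big]\to\frac{x_r^+}{\beta}.
\]
\end{thm}

The three subsections below prove these statements. The elementary properties of $\Phi$ that they use are in Proposition \ref{prop:phi} of Appendix \ref{app:phi}.

\subsection{Performance of Random Codes}

The following lemma takes the place of the large deviation analysis.

\begin{lemma}\label{lem:curve}
If $\bM$ is positive semidefinite with $\tr\bM=n$, and $\bu$ is isotropic, then
\[
\Pr\Big(|\bu^\dagger\bM\bu-1|\le\frac1n\Big)\ge\frac1{2\pi n^3}.
\]
\end{lemma}

\begin{IEEEproof}
For a unitary matrix $\bU$, consider the closed curve of unit vectors
\[
\bu(\theta)=\frac1{\sqrt n}\,\bU\,\big(e^{i\theta},e^{2i\theta},\dots,e^{ni\theta}\big)^{T},
\qquad\theta\in\mathbb{R}/2\pi\mathbb{Z},
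\]
and put $T(\theta)=\bu(\theta)^\dagger\bM\bu(\theta)$. By orthogonality of the exponentials, the average of $T$ over $\theta$ is $\frac1n\tr(\bU^\dagger\bM\bU)=1$. Hence $T(\theta_0)=1$ for some $\theta_0$. Since $\|\bM\|\le n$ and $\|\bu'(\theta)\|\le n$, we have $|T'|\le2n^2$. So $|T-1|\le1/n$ on the arc of length $n^{-3}$ centered at $\theta_0$.

This holds for every $\bU$. Now let $\bU$ be Haar distributed, and let $\theta$ be uniform and independent of $\bU$. Then $\bu(\theta)$ is isotropic, and conditioning on $\bU$ gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:random}]
Write $x=\Phi(\mu_{\bA},q)$ and $b=\lambda_{\max}(\bA)$. If $\bA=b\bI$, the claim follows from $x\le b$. Otherwise, by Proposition \ref{prop:phi}(1), the function $f(s)=s-q\det(s\bI-\bA)^{1/n}$ attains its minimum $x$ on $[b,\infty)$, and $x<b=f(b)$. A minimizer $s$ therefore satisfies $s>b$ and $f'(s)=0$. Set
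\[
\kappa=s-x=q\det(s\bI-\bA)^{1/n},\qquad \bM=\kappa\,(s\bI-\bA)^{-1}.
\]
Then $\bM$ is positive definite, and $f'(s)=1-\frac1n\tr\bM$. Thus
\[
\tr\bM=n,\qquad\det\bM=q^n=n^4/K .
\]

Let $C$ be the set of unit vectors $\bv$ with $|(\bv^\dagger\bM^{-1}\bv)^{-1}-1|\le1/n$, and take $\bu$ and $\bw$ as in Lemma \ref{lem:ellipsoid}. Since $(\bw^\dagger\bM^{-1}\bw)^{-1}=\bu^\dagger\bM\bu$, Lemmas \ref{lem:curve} and \ref{lem:ellipsoid} give
\[
\frac1{2\pi n^3}\le\Pr(\bw\in C)
=\int_C\frac{(\bv^\dagger\bM^{-1}\bv)^{-n}}{\det\bM}\,d\sigma(\bv)
\le\frac{(1+1/n)^n K}{n^4}\,\sigma(C).
\]
Hence $K\sigma(C)\ge n/(2\pi e)\ge n/18$, and $\Brand$ misses $C$ with probability $(1-\sigma(C))^K\le e^{-n/18}$. Finally, every $\bv\in C$ satisfies
\[
\bv^\dagger\bA\bv=s-\kappa\,\bv^\dagger\bM^{-1}\bv\ge s-\frac{\kappa n}{n-1}=x-\frac{\kappa}{n-1},
\]
and $\kappa=s-x\le2\|\bA\|/(1-q)$ by Proposition \ref{prop:phi}(1).
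\end{IEEEproof}

\begin{remrk}
Under the hypothesis of Lemma \ref{lem:curve}, $\bu^\dagger\bM\bu$ need not concentrate: for $\bM$ of rank one it is asymptotically exponential. A proof based on the law of large numbers must control the largest eigenvalues of $\bM$, which is the purpose of truncating or of keeping $s$ away from the spectrum. Lemma \ref{lem:curve} uses only the trace.
\end{remrk}

\subsection{A Uniform Bound for Arbitrary Codebooks}

\begin{IEEEproof}[Proof of Theorem \ref{thm:all}]
Let $X=\max_{\bv\in\cB}\bv^\dagger\bU\bA\bU^\dagger\bv$ and fix $s>\lambda_{\max}(\bA)$. Apply Jensen's inequality, bound the maximum by the sum, and use Lemma \ref{lem:ellipsoid} with $\bM=(s\bI-\bA)^{-1}$ for each isotropic vector $\bU^\dagger\bv$:
\[
(s-\E X)^{-n}\le\E\big[(s-X)^{-n}\big]
\le\sum_{\bv\in\cB}\E\Big[\big(\bv^\dagger\bU(s\bI-\bA)\bU^\dagger\bv\big)^{-n}\Big]
=\frac{K}{\det(s\bI-\bA)} .
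\]
That is, $\E X\le s-K^{-1/n}\det(s\bI-\bA)^{1/n}$. By continuity this also holds at $s=\lambda_{\max}(\bA)$. Take the infimum over $s$.
\end{IEEEproof}

\subsection{The Limit and the Optimality of Random Codebooks}

\begin{IEEEproof}[Proof of Theorems \ref{thm:main} and \ref{thm:as}]
In the notation of Appendix \ref{app:phi}, $\psi_x^*(0)=I_\mu(x)=I_{\check\mu}(-x)$. So parts 1 and 2 of Proposition \ref{prop:phi} give the existence and uniqueness of $x_r^\pm$, together with \eqref{eq:roots}.

Let $(\bA,\nu)$ be either $(\bW,\mu)$ or $(-\bW,\check\mu)$, and put
\[
x=\Phi(\nu,2^{-r}),\qquad J_n(\cB)=\E_{\bH}\Big[\max_{\bv\in\cB}\bv^\dagger\bA\bv\Big].
\]
Take $n$ large enough that Theorem \ref{thm:random} applies, and denote the right sides of \eqref{eq:lower} and \eqref{eq:upper} by $\underline\Phi_n$ and $\overline\Phi_n$. Both $(n^4/K)^{1/n}$ and $K^{-1/n}$ tend to $2^{-r}\in(0,1)$. By Propositions \ref{prop:rmt}(1) and \ref{prop:phi}(3), $\underline\Phi_n$ and $\overline\Phi_n$ tend to $x$ almost surely. For large $n$ they are at most $2\|\bW\|$ in absolute value, so they are uniformly integrable by Proposition \ref{prop:rmt}(2). Their means therefore tend to $x$ as well.

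The matrix $\bA$ has the same law as $\bU\bA\bU^\dagger$, where $\bU$ is Haar distributed and independent of $\bA$. Theorem \ref{thm:all}, applied conditionally on $\bA$, gives the last inequality in
\begin{equation}\label{eq:sandwich}
\E\,\underline\Phi_n-L_n\ \le\ J_n(\Brand)\ \le\ \sup_{\cB}J_n(\cB)\ \le\ \E\,\overline\Phi_n ,
\end{equation}
and the first holds with
\[
L_n\triangleq\E_{\bH}\Big[\big(\underline\Phi_n-\max_{\bv\in\Brand}\bv^\dagger\bA\bv\big)^+\Big].
\]
The quantity inside this expectation is at most $2\|\bW\|$, and it vanishes when \eqref{eq:lower} holds. By Theorem \ref{thm:random} and Fubini's theorem, $\E L_n\le2e^{-n/18}\,\E\|\bW\|$. This is summable, so $L_n\to0$ almost surely and in mean. By \eqref{eq:sandwich}, $J_n(\Brand)\to x$ almost surely and in mean, and $\sup_{\cB}J_n(\cB)\to x$. Since $\frac1n\bH\bH^\dagger=\frac mn\bW$ and $\frac mn\to\frac1\beta$, both theorems follow.
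\end{IEEEproof}

\section{Conclusion}

The performance of the best codebook of size $K$ is governed, already in finite dimension, by
\[
\min_{s\ge\lambda_{\max}(\bA)}\Big[s-\Big(\frac{\det(s\bI-\bA)}{K}\Big)^{1/n}\Big].
\]
Averaged over the eigenvectors, no codebook exceeds this value, and a random codebook larger by a factor $n^4$ attains it up to $O(\|\bA\|/n)$ at any fixed positive rate. The theorem of Dai, Liu and Rider follows by inserting the limiting spectrum of a Wishart matrix.

\appendices

\section{Properties of $\Phi$}\label{app:phi}

Let $\nu$ be a compactly supported probability measure with mean $\bar\nu$, and let $a$ and $b$ be the smallest and largest points of its support. For $a<x<b$, let $I_\nu(x)$ be the right side of \eqref{eq:psi} with $(\nu,a,b)$ in place of $(\mu,\lambda_t^-,\lambda^+)$.

\begin{prop}\label{prop:phi}
Let $0<q<1$.
\begin{enumerate}
\item The infimum in \eqref{eq:phi} is attained, and every minimizer satisfies $s-\bar\nu\le(b-\bar\nu)/(1-q)$. Moreover $\bar\nu\le\Phi(\nu,q)\le b$, and both inequalities are strict unless $\nu$ is a point mass.
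\item For $x\in(\bar\nu,b)$, we have $I_\nu(x)=\log(1/q)$ if and only if $x=\Phi(\nu,q)$.
\item Suppose that $\nu_n\to\nu$ weakly, that the supports of the $\nu_n$ lie in one bounded interval, and that their largest points tend to $b$. If $q_n\to q$, then $\Phi(\nu_n,q_n)\to\Phi(\nu,q)$.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
The function $G_\nu$ is increasing and continuous on $[b,\infty)$; continuity at $b$ follows from monotone convergence. Put $f(s)=s-qG_\nu(s)$.

1) Jensen's inequality gives $G_\nu(s)\le s-\bar\nu$, so
\[
f(s)\ge\bar\nu+(1-q)(s-\bar\nu).
\]
Together with $f(b)\le b$, this proves everything except the strict inequality $\Phi(\nu,q)<b$. If $\nu$ is not a point mass, then by monotone convergence
\[
\frac{G_\nu(s)}{s-b}=\exp\int\log\Big(1+\frac{b-\lambda}{s-b}\Big)d\nu(\lambda)\to\infty
\qquad\text{as } s\downarrow b .
\]
Hence $f(s)<b$ for $s$ slightly larger than $b$.

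2) For $\alpha\le0$, Jensen's inequality bounds the integral defining $I_\nu(x)$ by $\log(1+\alpha(x-\bar\nu))\le0$. For $0<\alpha\le1/(b-x)$, put $s=x+1/\alpha\in[b,\infty)$. The integral is then the logarithm of $G_\nu(s)/(s-x)$. This ratio is continuous and tends to $1$ as $s\to\infty$. Therefore
\[
e^{I_\nu(x)}=\sup_{s\ge b}\frac{G_\nu(s)}{s-x},
\]
and the supremum is attained whenever it exceeds $1$. It equals $1/q$ exactly when $qG_\nu(s)\le s-x$ for all $s\ge b$, with equality for some $s$. This says that $x=\min f$.

3) Fix $t>b$. The function $\log(t-\lambda)$ is bounded and continuous on a closed interval that contains the supports for all large $n$, so $G_{\nu_n}(t)\to G_\nu(t)$. Thus $\limsup\Phi(\nu_n,q_n)\le\inf_{t>b}f(t)=\Phi(\nu,q)$.

For the other direction, choose minimizers $s_n$ for $\Phi(\nu_n,q_n)$; they are bounded by part 1. Pass to a subsequence that realizes the lower limit and along which $s_n\to s\ge b$. For $t>s$ and large $n$,
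\[
\Phi(\nu_n,q_n)\ge s_n-q_nG_{\nu_n}(t)\to s-qG_\nu(t).
\]
Letting $t\downarrow s$ gives $\liminf\Phi(\nu_n,q_n)\ge f(s)\ge\Phi(\nu,q)$.
\end{IEEEproof}

\section{Proof of Corollary \ref{cor:explicit}}\label{app:explicit}

For real $s\notin[\lambda_t^-,\lambda^+]$, the Stieltjes transform of $\mu$ is \cite[Ch.~3]{BS}
\[
g(s)\triangleq\int\frac{d\mu(\lambda)}{s-\lambda}
=\frac{s+\beta-1-\operatorname{sgn}(s-1)\sqrt{(s-\lambda^-)(s-\lambda^+)}}{2\beta s},
\]
read by continuity at $s=0$ when $\beta<1$. Substitute $s=y+\beta y/(y-1)$. This maps $(1,y^+)$ onto $(\lambda^+,\infty)$ and $(y^-,1)$ onto $(-\infty,\lambda_t^-)$, monotonically, with $|s|\to\infty$ as $y\to1$. The signed square root becomes $\beta/(y-1)-(y-1)$, and so $g(s)=1/(s-y)$.

Let $G(s)=\exp\int\log|s-\lambda|\,d\mu(\lambda)$. Since $(\log G)'=g$,
\[
\frac{d}{dy}\log\frac{G(s)}{|s-y|}=\frac1{s-y}=\frac{y-1}{\beta y}=h'(y).
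\]
As $y\to1$, the ratio $G(s)/|s-y|$ tends to $1$ and $h(y)$ tends to $0$. Hence $G(s)=|s-y|\,e^{h(y)}$. By \eqref{eq:roots}, $x_r^+$ is the infimum over $s>\lambda^+$, and $x_r^-$ the supremum over $s<\lambda_t^-$, of
\[
F(s)=s-2^{-r}(s-y)e^{h(y)},\qquad\text{where}\qquad F'(s)=1-2^{-r}e^{h(y)} .
\]
The function $h$ increases strictly as $y$ moves away from $1$. If $r\log2<h(y^\pm)$, the extremum is therefore at the point where $h(y)=r\log2$. There $F=y$ and $y=e^{y-1}2^{-\beta r}$. Otherwise $F'>0$ on the whole half-line, and the extremum is the limit at $s=\lambda^\pm$, $y=1\pm\sqrt\beta$. Substituting these values into $F$ gives the stated formula. \hfill$\blacksquare$

\end{document}
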